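\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,dsfont,hyperref}
\usepackage[margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{\textbf{Remark}}
\numberwithin{equation}{section}

\newcommand\Ab{\mathbb A}
\newcommand\Ac{\mathcal A}
\newcommand\Bc{\mathcal B}
\newcommand\Cc{\mathcal C}
\newcommand\Card{\mathrm{Card}}
\newcommand\Char{\mathds 1}
\newcommand\Eb{\mathbb E}
\newcommand\Fc{\mathcal F}
\newcommand\Gb{\mathbb G}
\newcommand\Mcc{\mathcal M}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\ve{\varepsilon}

\title[A counting proof of the FUP for random alphabets]{A counting proof of the fractal uncertainty principle for random alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
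Eswarathasan and Han proved that a discrete Cantor set of dimension $\delta\in(0,2/3)$ with a random alphabet satisfies the fractal uncertainty principle (FUP) with exponent $\frac12-\frac34\delta-\ve$, with overwhelming probability as the base $M\to\infty$. In this paper, we give a short and self-contained proof which uses no concentration inequality. We delete one digit from an alphabet and count in two ways, with Parseval's identity as the only source of cancellation. The argument also gives a smaller exceptional set and allows $\ve$ of order $1/\log M$.
\end{abstract}

\section{Introduction}\label{sec:intro}
A fractal uncertainty principle (FUP) limits the extent to which a function and its Fourier transform can both concentrate on fractal sets. It originates in the work of Dyatlov-Zahl \cite{DyZa} on spectral gaps; see Dyatlov \cite{Dy} for a survey. We are concerned with its discrete version, due to Dyatlov-Jin \cite{DJ}.

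Fix integers $1<A<M$ and denote the set of digits by $\Z_M=\{0,\dots,M-1\}$. An \textit{alphabet} $\Ac\subset\Z_M$ with $A$ elements generates the discrete Cantor sets
$$\Cc_k=\left\{\sum_{j=0}^{k-1}a_jM^j:a_0,\dots,a_{k-1}\in\Ac\right\},\quad k\in\N,\quad\text{of dimension}\quad\delta=\frac{\log A}{\log M}.$$
With $N=M^k$, the unitary Fourier transform on $l^2_N=l^2(\{0,\dots,N-1\})$ is
$$\Fc_Nu(j)=\frac{1}{\sqrt N}\sum_{l=0}^{N-1}e^{-\frac{2\pi ijl}{N}}u(l).$$
The FUP asks for decay of the norms $r_k=\|\Char_{\Cc_k}\Fc_N\Char_{\Cc_k}\|_{l^2_N\to l^2_N}\in(0,1]$, which is measured by the sharp exponent
$$\beta^s(M,\Ac)=\sup\left\{\beta\ge0:r_k\le M^{-k\beta}\text{ for all }k\in\N\right\}.$$
Dyatlov-Jin \cite{DJ} showed that every alphabet satisfies
$$\max\left\{0,\frac12-\delta\right\}<\beta^s(M,\Ac)\le\frac{1-\delta}{2},$$
and their numerics suggested that a typical alphabet stays well above the lower bound. Let $\Ab(M,A)$ be the space of all $A$-element subsets of $\Z_M$, with the uniform probability measure $\mu$. Eswarathasan-Han \cite[Theorem 1.2]{EH} confirmed this suggestion as follows.

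\begin{thm}\label{thm:EH}
Assume that $M\ge3$, $0<\delta<2/3$, and $\ve>0$. There is a set $\Gb\subset\Ab(M,A)$ such that
$$\mu\big(\Ab(M,A)\setminus\Gb\big)\le4Me^{-\frac{M^{4\ve}}{64}}\qquad\text{and}\qquad\beta^s(M,\Ac)\ge\frac12-\frac34\delta-\ve\quad\text{for all }\Ac\in\Gb.$$
\end{thm}

Our purpose is to prove Theorem \ref{thm:EH} by elementary counting. The same lines yield a sharper statement.

\begin{thm}\label{thm:main}
Assume that $1<A<M$ and $L\ge8$. Outside a set of alphabets of measure at most $2M\cdot2^{-L\sqrt A/4}$, we have that
$$\beta^s(M,\Ac)\ge\frac12-\frac34\delta-\frac{\log L}{2\log M}.$$
\end{thm}

The two theorems are related by $L=M^{2\ve}$. In particular, one may take $L=8$, a value at which Theorem \ref{thm:EH} gives no information. Since $\beta^s\ge0$ on the exceptional set, this choice also bounds the expectation:
$$\Eb\big(\beta^s(M,\Ac)\big)\ge\frac12-\frac34\delta-\frac{\log8}{2\log M}-M\cdot4^{-\sqrt A}.$$
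Through \cite{DJ}, such exponents give spectral gaps for open quantum baker's maps, as explained in \cite{EH}.

The proof in \cite{EH} shows that \textit{every} nontrivial Fourier coefficient of a random alphabet has square-root size. For this, concentration of measure is transferred from finite metric spaces to permutations and then to alphabets. The resulting theorem is used again by Han-Salekani \cite{HS} for random Cantor sets in $\mathbb R$. One can reach the same bound on the coefficients by quoting Hoeffding's inequality for sampling without replacement \cite{Ho}; see also Hayes \cite{Ha}, who treats Fourier coefficients of random sets by vector-valued martingales. Each of these routes rests on a Gaussian tail estimate for an oscillating sum. We make no such estimate. We need the coefficients to be small only \textit{on average}, and by Parseval's identity this is true for every alphabet.

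\subsection*{Outline of the proof}
As in \cite{DJ,EH}, it suffices to bound $r_1$, and $Mr_1^2$ is at most the largest absolute row sum of the matrix
$$\left(\sum_{b\in\Ac}e^{\frac{2\pi i(a-s)b}{M}}\right)_{s,a\in\Ac}.$$
We recall both reductions, with proofs, in Section \ref{sec:proof}. The new step, in Section \ref{sec:count}, is the estimate of a row sum. Deleting a digit $a$ lowers the row sum by at most $2A$, so a set with a large row sum comes from a smaller set with almost as large a row sum. We weight each such deletion by the entry that $a$ contributes to the row. A set with a large row sum then sends out a large total weight, whereas by Parseval's identity no set can receive much. It follows that the bound on the probability is halved whenever the threshold is raised by $2A$.

\section{Counting in the space of alphabets}\label{sec:count}
Fix a digit $s\in\Z_M$. For $\Bc\subset\Z_M$ and $m\in\Z$, write
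$$S_\Bc(m)=\sum_{b\in\Bc}e^{\frac{2\pi imb}{M}}\qquad\text{and}\qquad R_s(\Bc)=\sum_{a\in\Bc}|S_\Bc(a-s)|.$$
Parseval's identity reads $\sum_{a\in\Z_M}|S_\Bc(a-s)|^2=M\,\Card(\Bc)$. Thus, by the Cauchy-Schwarz inequality,
\begin{equation}\label{eq:Parseval}
\sum_{a\in\Z_M}|S_\Bc(a-s)|\le M\sqrt A\quad\text{whenever }\Card(\Bc)\le A.
\end{equation}

\begin{thm}[Large row sums are rare]\label{thm:count}
For integers $0\le n\le A$ and $p\ge0$, the family
$$\Omega(n,p)=\left\{\Bc\subset\Z_M:\Card(\Bc)=n,\ R_s(\Bc)>4A^{\frac32}+2pA\right\}$$
has at most $2^{-p}\binom Mn$ members.
\end{thm}

\begin{proof}
The family is empty if $n=0$, and by \eqref{eq:Parseval} also if $A>M/2$. So assume that $1\le n\le A\le M/2$. We use induction on $p$. The case $p=0$ is trivial; let $p\ge1$.

Take $\Bc\in\Omega(n,p)$ and delete a digit $a\in\Bc$. The sum $R_s(\Bc)$ loses one term, which is at most $A$, and each of its other terms changes by at most $1$. Hence $R_s$ drops by at most $2A$, that is,
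\begin{equation}\label{eq:delete}
\Bc\setminus\{a\}\in\Omega(n-1,p-1).
\end{equation}
Now estimate in two ways the total weight
$$W=\sum_{\Bc\in\Omega(n,p)}\ \sum_{a\in\Bc}\left|S_{\Bc\setminus\{a\}}(a-s)\right|.$$
Each inner sum is at least $R_s(\Bc)-A\ge4A^{3/2}$. On the other hand, we may group the terms according to the set $\Bc\setminus\{a\}$, which lies in $\Omega(n-1,p-1)$ by \eqref{eq:delete}. Within a group the digits $a$ are distinct, so the group contributes at most $M\sqrt A$ by \eqref{eq:Parseval}. Therefore,
$$4A^{\frac32}\,\Card\big(\Omega(n,p)\big)\le W\le M\sqrt A\;\Card\big(\Omega(n-1,p-1)\big).$$
The induction hypothesis and the inequality $\frac{M}{2A}\le\frac{M-n+1}{n}$ give
\[\Card\big(\Omega(n,p)\big)\le2^{-p}\,\frac{M}{2A}\binom{M}{n-1}\le2^{-p}\binom Mn.\qedhere\]
\end{proof}

\begin{rmk}
Comparing two families by double counting a local move between them is the classical switching method; see Fack-McKay \cite{FM}. Deletion of elements as a way to bound upper tails appears, in a different form, in Janson-Ruci\'nski \cite{JR}. No result from these papers is used here.
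\end{rmk}

\section{Proof of Theorems \ref{thm:EH} and \ref{thm:main}}\label{sec:proof}
We first pass from the Cantor sets to the row sums. The first inequality below is the submultiplicativity of Dyatlov-Jin \cite[Section 3.1]{DJ}, and the second is the row sum bound used in \cite[Lemma 3.8]{DJ} and \cite[Section 3]{EH}. We include the standard proofs.

\begin{prop}\label{prop:reduce}
For every alphabet $\Ac$ and every $k\in\N$,
$$r_k\le r_1^k\qquad\text{and}\qquad Mr_1^2\le\max_{s\in\Ac}R_s(\Ac).$$
\end{prop}

\begin{proof}
Let $N=M^k$. Each element of $\Cc_{k+1}$ can be written uniquely as $a+Mj$, and also uniquely as $l+Nb$, with $a,b\in\Ac$ and $j,l\in\Cc_k$. For $u$ supported in $\Cc_{k+1}$,
$$\Fc_{MN}u(a+Mj)=\frac{1}{\sqrt N}\sum_{l\in\Cc_k}e^{-\frac{2\pi ijl}{N}}\,e^{-\frac{2\pi ial}{MN}}\left(\frac{1}{\sqrt M}\sum_{b\in\Ac}e^{-\frac{2\pi iab}{M}}u(l+Nb)\right).$$
This is a composition of three operators: a transform from $b$ to $a$ for each fixed $l$, of norm $r_1$; multiplication by numbers of modulus one; and a transform from $l$ to $j$ for each fixed $a$, of norm $r_k$. So $r_{k+1}\le r_kr_1$, which proves the first inequality.

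Next, $r_1^2$ is the largest eigenvalue of $\Mcc\Mcc^\star$, in which $\Mcc=(M^{-1/2}e^{-2\pi iab/M})_{a,b\in\Ac}$. The $(s,a)$ entry of $\Mcc\Mcc^\star$ is $S_\Ac(a-s)/M$. Take a corresponding eigenvector $v$, and choose $s\in\Ac$ with $|v(s)|$ maximal. Then
\[Mr_1^2\,|v(s)|=\left|\sum_{a\in\Ac}S_\Ac(a-s)v(a)\right|\le R_s(\Ac)\,|v(s)|.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:EH} and \ref{thm:main}]
For $L>0$, set
$$\Gb=\left\{\Ac\in\Ab(M,A):R_s(\Ac)\le LA^{\frac32}\text{ for all }s\in\Z_M\right\}.$$
If $\Ac\in\Gb$, then Proposition \ref{prop:reduce} and $A=M^\delta$ imply that
$$\beta^s(M,\Ac)\ge-\frac{\log r_1}{\log M}\ge\frac12-\frac34\delta-\frac{\log L}{2\log M}.$$
Suppose that $L\ge8$ and put $p=\lfloor L\sqrt A/4\rfloor$, so that $4A^{3/2}+2pA\le LA^{3/2}$. Applying Theorem \ref{thm:count} with $n=A$ to each of the $M$ digits $s$, we obtain
\begin{equation}\label{eq:tail}
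\mu\big(\Ab(M,A)\setminus\Gb\big)\le M\cdot2^{-p}\le2M\cdot2^{-\frac{L\sqrt A}{4}}.
\end{equation}
This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:EH}, take $L=M^{2\ve}$. We must check that $\mu(\Ab(M,A)\setminus\Gb)\le4Me^{-L^2/64}$. If $L<8$, the right side exceeds $1$. If $L\ge\sqrt A$, the left side vanishes, because $R_s(\Ac)\le A^2$. In the remaining range $8\le L<\sqrt A$, the bound \eqref{eq:tail} is at most $2M\cdot2^{-L^2/4}\le4Me^{-L^2/64}$.
\end{proof}

\section{Future investigations}
The power $A^{3/2}$ in Theorem \ref{thm:count}, and with it the coefficient $\frac34$ of $\delta$, arises from adding the absolute values of $A$ entries of size about $\sqrt A$. To move toward the upper bound $\frac{1-\delta}{2}$, one should also exploit cancellation among these entries. Trace moments and noncommutative inequalities do this for random submatrices of the Fourier matrix; see the survey by Tropp \cite{Tr}. We have not needed these tools for Theorem \ref{thm:EH}.

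Section \ref{sec:count} uses only that the Fourier matrix has orthogonal columns and entries of equal modulus. It would be interesting to know whether a similar deletion argument can replace the Fourier decay estimate for the random Cantor sets of Han-Salekani \cite{HS}, where the alphabet varies from one interval to the next.

\end{document}
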